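# Surviving orbits and the exact $D_q$-spectrum of the random field Ising chain at negative $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invariant measure of the effective field of the Ising chain in a symmetric dichotomous random field of strength $h$, in the regime where the two branches of the underlying nonlinear function system overlap. For every temperature and almost every $h$ we determine all generalized dimensions $D_q$ with $q<0$. They are given by the larger of two terms, one due to Lebesgue-generic points and one due to the orbits which avoid the overlap. This formula replaces the bounds of Nowotny, Patzlaff and Behn and decides the nature of their two transitions. As a function of $h$ it jumps only at $h_c^{(2)}$, and only for $q$ below a threshold which we give. At $h_c^{(2a)}$ it is continuous. For sufficiently negative $q$ it has a power law singularity there, and infinitely many further singular points accumulate from below. We also prove their value of $D_{-\infty}$ above $h_c^{(2)}$, with no exceptional fields.

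## 1. Introduction

The effective field of the one-dimensional random field Ising model is one of the oldest physical examples of a multifractal [1, 2]. For strong random fields its distribution lives on a Cantor set, and the thermodynamic formalism yields all generalized dimensions $D_q$ [3]. For weaker fields the pieces of the measure overlap. Negative $q$ then probes the places where all overlapping contributions are small simultaneously.

Nowotny, Patzlaff and Behn [4] traced two drops in the numerical $D_q$-spectrum to particular orbits entering the overlap. They located both drops and bounded $D_q$ by the scaling at single orbits. Here we calculate $D_q$ itself.

The model has the Hamiltonian $-J\sum_i s_is_{i+1}-\sum_i h_is_i$, with $J>0$ and independent fields $h_i=\pm h$ of equal probability. At inverse temperature $\beta$ the effective field is generated by the maps
$$f_\pm(x)=A(x)\pm h,\qquad A(x)=\frac1{2\beta}\ln\frac{\cosh\beta(x+J)}{\cosh\beta(x-J)} .\tag{1}$$
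We rescale to $\beta=1$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such factors. We use the following notation and elementary facts.

- The function $A$ is odd, and $A'(x)=\sinh2J/(\cosh2J+\cosh2x)<1$ decreases with $|x|$.
- Let $x_+$ be the fixed point of $f_+$, $I=[-x_+,x_+]$ and $B_r(x)=[x-r,x+r]\cap I$.
- For a word $w=w_1\dots w_n$ of signs put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $T_w=f_w^{-1}$. Its *band* is $I_w=f_w(I)$. Distortion is bounded: $f_w'\asymp|I_w|$ and $|f_w''|\le Cf_w'$ on $I$.
- An infinite sequence $\sigma$ has heads $\sigma|n$ and defines the point $x_\sigma=\lim f_{\sigma|n}(0)$. Its *orbit* consists of the points $x_{S^n\sigma}$, where $S$ is the shift. The set of sequences with head $w$ is $[w]$. The orbit of period two is $\{\pm x_{+-}\}$, with $x_{+-}=h-A(x_{+-})$.
- We have $I_+=[-b,x_+]$ and $I_-=[-x_+,b]$ with $b=x_+-2h$. We always assume $0<h<h_c^{(1)}$, which means $b>0$. The *overlap* is $[-b,b]$.
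- Let $\Lambda_r$ be the set of words with $|I_w|\le r$ whose proper heads have bands longer than $r$. For these words $|I_w|\asymp r$ and $|w|\asymp\ln(1/r)$. The invariant measure $\mu$, the law of $x_\sigma$ for fair independent signs, has support $I$ and satisfies
$$\mu=\sum_{w\in\Lambda_r}2^{-|w|}f_w\mu .\tag{2}$$

Throughout, $p=-q>0$. Dividing $I$ into equal boxes of length $r$ and measures $\mu_i$, one defines $(1+p)D_q=\lim\ln\sum_i\mu_i^{-p}/\ln(1/r)$. Comparison of boxes and balls gives the equivalent form
$$(1+p)D_q=\lim_{r\to0}\frac{\ln Z(r)}{\ln(1/r)},\qquad Z(r)=\frac1r\int_I\mu(B_r(x))^{-p}\,dx .\tag{3}$$

For a shift invariant probability measure $m$ let $H(m)$ be its entropy and $\chi(m)=-\int\ln A'(x_\sigma)\,dm$ its Lyapunov exponent. Define
$$d_0=\min\Big\{1+\frac{\ln2-H(m)}{\chi(m)}\;:\;H(m)\ge\chi(m)\Big\}.\tag{4}$$
Thus $d_0=1$ exactly when $-\int\ln A'\,d\mu\le\ln2$. For $0\le\theta\le x_+$ define
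$$\Sigma(\theta)=\{\sigma:\ \sigma_{n+1}x_{S^n\sigma}\ge\theta\text{ for all }n\ge0\},\qquad t(\theta)=\max_{m(\Sigma(\theta))=1}\frac{H(m)+p\ln2}{\chi(m)} .\tag{5}$$
The sequences in $\Sigma(b)$ describe the *surviving orbits*, which never enter the interior of the overlap.

**Main result.** *For all $\beta,J>0$ and Lebesgue almost every $h\in(0,h_c^{(1)})$, the limit (3) exists for all $q=-p<0$, and*
$$D_q=\frac1{1+p}\max\{\,1+p\,d_0,\ t(b)\,\}.\tag{6}$$

Section 2 treats the surviving orbits and section 3 the orbits which enter the overlap. Section 4 proves (6) by matching bounds, and section 5 derives the transitions from it. The estimates which discard a null set of fields are proved in the appendix.

### 1.1. Known results

The orbits of period one and two have the scaling exponents
$$d_+=-\frac{\ln2}{\ln A'(x_+)}\;<\;d_{+-}=-\frac{\ln2}{\ln A'(x_{+-})}.$$
In [4] the sharp drop is placed at $b=x_{+-}$, which gives $\cosh2\beta h_c^{(2)}=\cosh(4\beta J/3)-\frac12$. For $h>h_c^{(2)}$ the authors obtain
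$$p\,d_{+-}\le(1+p)D_q\le1+p\,d_{+-},\tag{7}$$
the upper bound under the assumption that no point scales more weakly than $x_{+-}$. They place a second drop at the field $h_c^{(2a)}$ where $b=f_{+-}(-x_{+-})$, and conjecture that further transitions of this type can only lie above $h_c^{(2a)}$.

Much has since been proved for $q\ge0$. For self-similar measures with exponential separation, $D_q$ is known from the work of Hochman [5], Shmerkin [6] and Barral and Feng [7]. The separation hypothesis has recently been removed for $q=1$ [8]. For linear fractional maps, which include (1) in the variable $e^{2x}$, Hochman and Solomyak [9] treated $q=1$ and Usuki [10] studied $q>1$. Our $d_0$ is the nonlinear counterpart of the slope at $q=0+$ found in [7].

For $q<0$, the published formulae with overlaps that we know of concern self-similar systems of finite type or with weak separation [11, 12]. The role of uniquely coded points is familiar from Bernoulli convolutions [13].

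We borrow several ideas:

- Section 3.1 uses the transversality argument of [14] and a decomposition into random subsystems in the spirit of [15].
- The chain in section 3.2 is a variant of random $\beta$-expansions [16]. Its analysis adapts the drift argument of Benoist and Quint [17] and is related to the summation of variances over scales used by Kittle and Kogler [8].
- Separation in analytic families goes back to [5, 18].
- For the dimension of sets avoiding a hole, continuity and local Hölder exponents were studied in [19, 20].

Standard thermodynamic formalism [21, 22] is used freely.

## 2. Orbits which avoid the overlap

Every $x\in I$ equals $x_\sigma$ for some $\sigma\in\Sigma(0)$, obtained by applying $T_+$ to non-negative points and $T_-$ to negative ones. We call this the *sign rule*.

Let $\Lambda_r(\theta)$ consist of the words in $\Lambda_r$ which are heads of sequences in $\Sigma(\theta)$. Then
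$$\sum_{w\in\Lambda_r(\theta)}2^{p|w|}=r^{-t(\theta)+o(1)} .\tag{8}$$
Indeed, for $t>t(\theta)$ the pressure of $p\ln2+t\ln A'$ on $\Sigma(\theta)$ is negative, so $\sum2^{p|w|}|I_w|^t$, taken over all heads, converges. The opposite inequality follows by counting the typical words of an ergodic maximizer in (5).

For $\theta>0$ the points $x_\sigma$, $\sigma\in\Sigma(\theta)$, form a porous set. To see this, iterate the sign rule on an interval containing such a point until the interval first meets $(-\theta/2,\theta/2)$. It then contains a forbidden interval of length $\theta/2$, which we pull back with bounded distortion. The set therefore has upper box dimension less than one. Different words of $\Lambda_r(\theta)$ give points at distance at least $cr$, so (8) with $p=0$ yields
$$H(m)<\chi(m)\quad\text{for all invariant }m\text{ on }\Sigma(\theta),\ \theta>0.\tag{9}$$

### 2.1. The weakest singularity

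From (1) one finds
$$\frac{\cosh^2(A(y)+z)}{A'(y)}=\frac{\big(e^J\cosh(y+z)+e^{-J}\cosh(y-z)\big)^2}{2\sinh2J},$$
which is symmetric in $y$ and $z$. Put $z=x_{+-}$ and $k=A(x_{+-})=h-x_{+-}>0$. If $x=f_+(y)\ge0$, the symmetry gives
$$\frac{A'(y)}{A'(x_{+-})}=\frac{\cosh^2(|x|-k)}{\cosh^2(y+k)}\le\frac{\cosh^2(|x|-k)}{\cosh^2(|y|-k)} .\tag{10}$$
By reflection, the same upper bound holds if $x=f_-(y)\le0$. In both cases equality means $|x|=h-A(|y|)$.

Along an orbit in $\Sigma(0)$ the right hand sides telescope, so $|I_{\sigma|n}|\le CA'(x_{+-})^n$. Since $\mu(I_{\sigma|n})\ge2^{-n}$, the sign rule gives
$$\mu(B_r(x))\ge c\,r^{d_{+-}}\qquad\text{for all }x\in I,\ r\le1.\tag{11}$$
This proves the assumption behind (7), for every $h$.

It also follows that every invariant $m$ on $\Sigma(0)$ satisfies
$$\chi(m)\ge-\ln A'(x_{+-}).\tag{12}$$
Equality forces $|x|=h-A(|y|)$ at every step. This map is a contraction with fixed point $x_{+-}$, so equality holds only for the orbit of period two.

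### 2.2. Dependence on the size of the hole

A sequence in $\Sigma(\theta)$ with head $+-$ satisfies $\theta\le x_\sigma\le f_+(-\theta)$. This is impossible for $\theta>x_{+-}$ and forces $x_\sigma=x_{+-}$ for $\theta=x_{+-}$. Hence
$$t(x_{+-})=p\,d_{+-},\qquad t(\theta)=p\,d_+\quad(\theta>x_{+-}).\tag{13}$$

We show that $t$ is left continuous everywhere and continuous on $(0,x_{+-})$. Left continuity follows from $\Sigma(\theta)=\bigcap_{\theta'<\theta}\Sigma(\theta')$ and the upper semicontinuity of entropy.

For right continuity let $m$ be an ergodic maximizer on $\Sigma(\theta)$, with $0<\theta<x_{+-}$. If $H(m)=0$, then (12) gives $t(\theta)\le pd_{+-}$, and $t$ is constant on $[\theta,x_{+-}]$.

Let $H(m)>0$ and pass to two-sided sequences. The past $\dots\sigma_{-1}\sigma_0$ defines the interval
$$K=\{x\in I:\ \sigma_{-j}f_{\sigma_{-j}\dots\sigma_0}(x)\ge\theta\text{ for all }j\ge0\}.$$
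It contains $x_\sigma$, and in its interior all the inequalities are strict. Given the past, the law of $x_\sigma$ has no atoms, because the entropy is positive and the coding is injective on $\Sigma(\theta)$. Thus $x_\sigma$ is almost surely interior to $K$. We can therefore choose a closed interval $V$ and $\delta>0$ such that the event $B_\delta(x_\sigma)\subset V\subset\operatorname{int}K$ has positive probability.

For infinitely many $n$ this event occurs at both times $0$ and $n$ with probability at least $c$. For large such $n$ we obtain at least $e^{n(H(m)-\epsilon)}$ words $w$ of length $n$ with $f_w'\ge e^{-n(\chi(m)+\epsilon)}$ and $f_w(V)\subset V$. All intermediate images of $V$ obey the strict inequalities. Hence all concatenations of these words lie in one $\Sigma(\theta')$ with $\theta'>\theta$, and
$$t(\theta')\ge\frac{H(m)-\epsilon+p\ln2}{\chi(m)+\epsilon}.$$
As $t$ is non-increasing, right continuity follows.

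## 3. Orbits which enter the overlap

### 3.1. Scaling at generic points

The bands of the heads of $\Sigma(0)$ cover $I$ at each order. The pressure of $\ln A'$ on $\Sigma(0)$ is therefore non-negative, and $\Sigma(0)$ carries a measure with $H\ge\chi$. For this measure (12) is strict, so
$$1\le d_0<d_{+-}.$$

On the full shift the pressure of $\ln A'$ is positive. Indeed, some band $I_v$ with $v_1=+$ lies inside $I_-$, so the other bands of that order still cover $I$. They form a subsystem of non-negative pressure, while the equilibrium state of the full shift has full support.

Mixing a minimizer with a measure having $H>\chi$ now shows that $d_0$ is also the infimum in (4) under the strict constraint. The two descriptions make $d_0$ lower and upper semicontinuous in $h$, hence continuous.

For a small constant $a>0$ put
$$\Gamma_r(x)=\sum\{2^{-|w|}:\ w\in\Lambda_r,\ B_{ar}(x)\subset I_w\}.$$
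We prove that *for almost every $h$, every $s>d_0$ and all sufficiently small $a$,*
$$|\{x\in I:\Gamma_r(x)<r^s\}|\to0\qquad(r\to0).\tag{14}$$

*Reduction.* The entropy and exponent of an invariant measure are approximated by those of measures made of independent blocks of fixed length with positive rational probabilities. There are countably many of these. It thus suffices to fix one such $m$, a rational $s$, and a compact interval $\Omega$ of fields on which
$$\chi<H,\qquad\ln2-H<(s-1)\chi ,\tag{15}$$
where $H$ and $\chi$ are taken per symbol.

Write $\Delta_{\sigma\tau}(h)=x_\sigma(h)-x_\tau(h)$. Appendix A.3 provides $\kappa>0$ and a sequence $r\to0$ such that, for almost every $h_0\in\Omega$,
$$m\{\tau:\ |\Delta_{\sigma\tau}(h_0)|+|\Delta'_{\sigma\tau}(h_0)|\le r\}\le r^{1+\kappa}\tag{16}$$
holds on a set of $\sigma$ whose measure tends to one. We fix such an $h_0$ and prove (14) for almost every $h$ near it. Countably many of these neighbourhoods cover almost all of $\Omega$.

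*Transversal families.* Take $\epsilon$ small, then $r$ small in the above sequence, and put $n=\lceil\ln(1/r)/(\chi-2\epsilon)\rceil$. Let $W$ be the set of words of length $n$ which contain both signs, are heads of some $\sigma$ satisfying (16), and obey
$$|\ln m[w]+nH|<\epsilon n,\qquad|\ln f_w'+n\chi|<\epsilon n\ \text{ on }I.$$
Then $|W|\ge\frac12e^{n(H-\epsilon)}$.

Say that $w$ and $w'$ *conflict* if $\Delta_{\sigma\tau}(h_0)=\Delta'_{\sigma\tau}(h_0)=0$ for some $\sigma\in[w]$, $\tau\in[w']$. By (A1), $x_\sigma$ and $\partial_hx_\sigma$ vary on $[w]$ by at most $Cne^{-n(\chi-\epsilon)}\le r/4$. By (16), each word therefore conflicts with at most $r^{1+\kappa}e^{n(H+\epsilon)}$ words of $W$, itself included.

Any half of $W$ thus contains a conflict-free subset of size at least $\frac14e^{-2\epsilon n}r^{-1-\kappa}$, which exceeds $N=\lceil e^{n(\chi+2\epsilon)}\rceil$. We successively extract disjoint conflict-free families $W_i$ of size $N$ until their union $W'$ covers half of $W$.

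By compactness there is an interval $\Omega_0$ around $h_0$ on which the bounds on $f_w'$ persist and
$$|\Delta_{\sigma\tau}|+|\Delta'_{\sigma\tau}|\ge c$$
whenever $\sigma,\tau$ begin with different words of one family. Since $\Delta''_{\sigma\tau}$ is bounded, such pairs satisfy $|\{h\in\Omega_0:|\Delta_{\sigma\tau}|\le\rho\}|\le C\rho$.

Let $\nu$ be the law of $x_\sigma$ for $\sigma$ uniform on a product $W_{i_1}\times W_{i_2}\times\cdots$. Splitting pairs according to their number $j$ of common initial blocks gives
$$\frac1\rho\int_{\Omega_0}(\nu\times\nu)\{|x-x'|\le\rho\}\,dh\le C\sum_{j\ge0}N^{-j}e^{jn(\chi+\epsilon)}<\infty .$$
By Fatou's lemma, $\nu$ has an $L^2$ density for almost every $h\in\Omega_0$.

The uniform product measure $m'$ on $W'\times W'\times\cdots$ is an average of these products. By Fubini's theorem, its image $\nu'$ is absolutely continuous for almost every $h\in\Omega_0$. Moreover, (15) gives some $s'<s$ such that, for all words $v$,
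$$m'[v]\le Ce^{-|v|(H-2\epsilon)}\le C\,2^{-|v|}|I_v|^{1-s'}\quad\text{whenever }m'[v]>0.\tag{17}$$

*Conclusion.* Let $G$ be the set where $\nu'$ has positive density. Every small ball contains a band $I_u$ of comparable length, of which $f_u(G)$ fills a fixed fraction. By the Lebesgue density theorem, almost every $x$ is of the form $f_u(z)$ with $z\in G$.

For such $x$ let $r\to0$ freely. The sequences $\sigma$ with $|x_\sigma-z|\le ar$ have $m'$-measure at least $c_xr$. Their runs of equal signs are shorter than $2n$, so their orbits keep a fixed distance from $\pm x_+$. If $a$ is small, independently of $u$, the head $w\in\Lambda_r$ of $u\sigma$ therefore satisfies $B_{ar}(x)\subset I_w$. Now (17) gives $c_xr\le C_ur^{1-s'}\Gamma_r(x)$, and (14) follows.

### 3.2. Random backward orbits

Fix a small $r$ and smooth functions $\phi_w\ge0$ on $I$, $w\in\Lambda_r$, with $\sum_w\phi_w=1$ and $\phi_w=0$ outside $I_w$. They define a Feller Markov chain $X_n$ which moves from $x$ to $T_wx$ with probability $\phi_w(x)$. We prove the following alternative.

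*For almost every $h$ and every such chain, an ergodic stationary measure $\eta$ either is absolutely continuous or satisfies $\max_w\phi_w=1$ $\eta$-almost everywhere.*

The absolutely continuous part of $\eta$ is stationary, so $\eta$ is absolutely continuous or singular. Suppose that it is singular and that $H_\phi=-\int\sum_w\phi_w\ln\phi_w\,d\eta$ is positive. We run the chain with $X_0\sim\eta$ and estimate the conditional Shannon entropy of $X_k$ in two incompatible ways.

*Lower estimate.* Let $E_k$ be the set of $z\in I$ with $|f_v(z)-f_{v'}(z)|\le e^{-Lk}$ for two different words of equal length at most $k$. Appendix A.2 shows that for almost every $h$ there is an integer $M$, and for each $M'$ a constant $L$, such that for large $k$
$$f_u(E_k)\cap E_k=\emptyset\qquad\text{whenever }Mk\le|u|\le M'k.\tag{18}$$

Let $n_0$ be the maximal word length in $\Lambda_r$, and take $M'=n_0M$ and $k'=n_0k$. By (18), $X_0$ and $X_{Mk'}$ cannot both lie in $E_{k'}$. Hence $\eta(E_{k'})\le\frac12$.

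By the ergodic theorem, with probability at least $\frac12-o(1)$ a path of $k$ steps ends outside $E_{k'}$ and has conditional probability at most $e^{-0.9H_\phi k}$ given $X_0$. Consider two such paths from the same point whose words $v\ne v'$ have equal length. Their endpoints $z,z'$ satisfy
$$|z-z'|\ge|f_{v'}(z')-f_{v'}(z)|=|f_v(z)-f_{v'}(z)|>e^{-Lk'}.$$
An interval of length $e^{-Lk'}$ thus receives at most $k'$ of these paths. With $s_1=Lk'$ we obtain, for large $k$,
$$H\big(\lfloor e^{s_1}X_k\rfloor\,\big|\,X_0\big)\ge H_\phi k/3.\tag{19}$$

*A martingale.* Let $\ell_n$ be the logarithm of the derivative of the map which takes $X_0$ to $X_n$. Its increments lie in some interval $[c,\lambda]$. Fix a smooth $\psi\ge0$ which equals $1$ on $[0,\lambda]$ and vanishes outside $[-1,\lambda+1]$.

Since $\eta$ is singular, for any $\epsilon>0$ there is a smooth $g$ with $0\le g\le\epsilon$, $0\le g'\le1$ and $\eta\{g'<1\}\le\epsilon$. Put
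$$U(x,s)=\mathbb E_x\sum_{n\ge0}g(X_n)\,\psi(\ell_n-s).$$
Each path contributes boundedly many terms, so $U$ and $\partial_sU$ are $O(\epsilon)$.

For $s>1$ we have $U(x,s)=\mathbb E_xU(X_1,s-\ell_1)$. Let $V(s)$ be the $\eta$-average of the variance of $U(X_1,s-\ell_1)$ given $X_0$. By stationarity,
$$\int_1^{s'}V(s)\,ds=\mathbb E\int_1^{s'}\big(U(X_1,s-\ell_1)^2-U(X_1,s)^2\big)\,ds\le\lambda\sup U^2 ,$$
so $V$ is integrable at infinity.

Put $s_0=\sqrt k$. Stop the martingale $U(X_j,s-\ell_j)$ at time $k$, or earlier when $s-\ell_j<s_0$. Adding the variances of its increments and integrating over $s$ gives
$$\int_{s_0}^\infty\mathbb E\big(U(X_k,s)-U(X_0,s+\ell_k)\big)^2ds\le k\int_{s_0}^\infty V(s)\,ds=o(k).\tag{20}$$

*Its slope.* Write $U$ as a sum over paths and differentiate in $x$. A derivative falling on a factor $\phi_w(X_j)$ produces $O(e^{\ell_j})$, and the sum over all continuations of the path is $O(\epsilon)$. Only $\ell_j\le s+\lambda+1$ contributes, so the sum over $j$ is geometric and of size $O(\epsilon e^s)$. A derivative falling on $\psi$ obeys the same bound. The term containing $g'$ is non-negative. Hence, for $s>0$,
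$$e^{-s}\partial_xU(x,s)\ge\mathbb P_x\{g'(X_{n(s)})=1\}-C\epsilon ,$$
where $n(s)$ is the first time with $\ell_n\ge s$, and $C$ does not depend on $\epsilon$. The same count gives $|\partial_x^2U|\le C_ge^{2s}$.

For $s\le s_1$ we have $n(s)\le Cs_1$, and each value is taken on an $s$-interval of length at most $\lambda$. By stationarity, $\int_0^{s_1}\mathbb P\{g'(X_{n(s)})<1\}\,ds\le C\epsilon s_1$. For small $\epsilon$, Markov's inequality then yields
$$\int_0^{s_1}\eta\{x:\ e^{-s}\partial_xU(x,s)<\tfrac13\}\,ds\le C\epsilon s_1 .\tag{21}$$
Choose $\delta=1/(12C_g)$. At any $x$ outside the set in (21), we have $\partial_xU\ge e^s/4$ on all of $B_{\delta e^{-s}}(x)$.

*Upper estimate.* Let $\mathcal G$ be generated by $X_0$ and $\hat\ell=\lfloor k\ell_k\rfloor/k$. Conditioning on $\hat\ell$ costs entropy $O(\ln k)$. Put $\mathcal H(s)=H(\lfloor e^sX_k/\delta\rfloor\,|\,\mathcal G)$. For an integer $R\ge2$ let $\mathcal E_s$ be the event
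$$e^{-s}\partial_xU(X_k,s)\ge\tfrac13,\qquad|U(X_k,s)-U(X_0,s+\hat\ell)|\le\frac{\delta}{8R} .$$
Given $\mathcal G$ and a cell of length $\delta e^{-s}$, the values of $X_k$ in that cell compatible with $\mathcal E_s$ lie within $\delta e^{-s}/R$ of each other. They occupy at most two of its $R$ subcells. Therefore
$$\mathcal H(s+\ln R)-\mathcal H(s)\le2\ln2+\mathbb P(\mathcal E_s^c)\ln R .$$
We integrate over $[s_0,s_1]$ and use (20), (21) and $\mathcal H(s_0)=O(\sqrt k)$. This gives
$$\mathcal H(s_1)\le\Big(\frac{2\ln2}{\ln R}+C\epsilon\Big)s_1+o(k).$$
For small $\epsilon$ and large $R$ this contradicts (19), and the alternative is proved.

## 4. Matching bounds on the $D_q$-spectrum

### 4.1. Lower bounds

Both lower bounds hold for every $h$.

Let $N_n$ be the number of words of length $n$ in $\Lambda_r$. Only $O(\ln(1/r))$ lengths occur. The bands belonging to lengths with $N_n\le r^{-1}\ln^{-2}(1/r)$ meet $B_r(x)$ only for $x$ in a set of measure $o(1)$.

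For the remaining lengths we use the usual construction from the variational principle. Along any sequence of pairs $(r,n)$, distribute mass uniformly on the $N_n$ words and average over $n$ shifts. A subsequence converges to an invariant $m$ with
$$\chi(m)=\lim\frac{\ln(1/r)}n,\qquad H(m)\ge\lim\frac{\ln N_n}n\ge\chi(m).$$
By (4), $N_n2^{-n}\le r^{d_0-1-o(1)}$. Equation (2) and Markov's inequality now give $\mu(B_r(x))\le r^{d_0-o(1)}$ on half of $I$. Thus
$$Z(r)\ge r^{-1-pd_0+o(1)}.\tag{22}$$

Next let $\theta>b$, let $\sigma\in\Sigma(\theta)$, and let $w\in\Lambda_r$ be its head. For small $c$, the images of $B_{cr}(x_\sigma)$ under $T_{w|j}$ are shorter than $\theta-b$ and so miss the overlap. All sequences coding points of this ball therefore begin with $w$. The ball has measure at most $2^{-|w|}$, and different $w$ give disjoint balls. By (8),
$$Z(r)\ge r^{-t(\theta)+o(1)}.\tag{23}$$
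By section 2.2 we may replace $t(\theta)$ by $t(b)$ unless $b=x_{+-}$, that is, unless $h=h_c^{(2)}$.

### 4.2. Upper bound

Let $h$ satisfy the conclusions of section 3, and let $t>\max\{1+pd_0,t(b)\}$. Choose $s>d_0$ with $1+ps<t$, and $\theta\in(0,b)$ with $t(\theta)<t$. Then fix a small $a$ for which (14) holds. In this subsection the constants do not depend on $r$.

*The chain.* Take a smooth partition of unity $\zeta_i$ on $I$ with $|\zeta_i'|\le C/r$, supported in balls $Y_i$ of radius $ar/2$ with bounded overlap. Put
$$\mathcal W_i=\{w\in\Lambda_r:Y_i\subset I_w\},\qquad Z_i=\sum_{w\in\mathcal W_i}2^{-|w|},\qquad\phi_w=\sum_{i:\,w\in\mathcal W_i}\frac{2^{-|w|}}{Z_i}\,\zeta_i .$$
Since $Z_i\ge\Gamma_r$ on $Y_i$, we have $2^{|w|}\phi_w\le1/\Gamma_r$.

Suppose $Y_i\subset I_u$ and $|I_u|>r$. For small $a$, the interval $T_uY_i$ is shorter than $b-\theta$. It lies in $I_+$ if it contains a point above $-\theta$, and in $I_-$ if it contains a point below $\theta$. So $u$ can always be continued, and $\mathcal W_i$ is not empty. For the same reason, if $\mathcal W_i$ consists of a single word $w$, then
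$$w_{j+1}T_{w|j}x\ge\theta\qquad\text{for all }x\in Y_i,\ j<|w|.\tag{24}$$

*Stationary densities.* Densities evolve by $P\rho=\sum_wf_w'\,(\phi_w\rho)\circ f_w$. With $\|\rho\|=\sup|\rho|+\operatorname{var}\rho$, bounded distortion gives
$$\|f_w'\,(\zeta_i\rho)\circ f_w\|\le Cr\operatorname{var}_{Y_i}\rho+C\int_{Y_i}|\rho| .$$
Summation yields the Lasota–Yorke inequality $\|P\rho\|\le Cr\|\rho\|+C\|\rho\|_1$. In particular $P1\le C$. Approximating in $L^1$ by functions of bounded variation and iterating, we see that for small $r$ every stationary density is also bounded by a constant.

*The cost of a step.* Define
$$y(x,w)=\begin{cases}0,&w\in\Lambda_r(\theta),\\ \ln^+\!\big(2^{|w|}\phi_w(x)\,r^s\big),&\text{otherwise.}\end{cases}$$
This is continuous in $x$, is at most $C\ln(1/r)$, and vanishes where $\Gamma_r(x)\ge r^s$.

Given $\epsilon>0$, (14) shows that for small $r$ the mean cost under any absolutely continuous stationary measure is at most $\epsilon\ln(1/r)$. Under any other ergodic stationary measure, section 3.2 and (24) show that the concatenated words almost surely form a sequence in $\Sigma(\theta)$. The cost is then zero. By ergodic decomposition, the bound $\epsilon\ln(1/r)$ holds for all stationary measures.

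Limits of time averages of a Feller chain are stationary, even if the starting points vary. So for large $n$, uniformly in $x$, the expected cost of $n$ steps is at most $2\epsilon n\ln(1/r)$. The event $\mathcal A$ that this cost is at most $4\epsilon n\ln(1/r)$ thus has $\mathbb P_x(\mathcal A)\ge\frac12$.

*The negative moment.* Let $w^1,\dots,w^n$ be the words chosen by the chain. Put $\Pi=\prod_j2^{|w^j|}\phi_{w^j}(X_{j-1})$ and $r_n=(Cr)^n$. The band of each path contains $x$ and has length at most $r_n$. Iterating (2) gives $\mu(B_{r_n}(x))\ge\mathbb E_x(1/\Pi)$. Jensen's inequality on $\mathcal A$ yields
$$\mu(B_{r_n}(x))^{-p}\le2^{1+p}\,\mathbb E_x(1_{\mathcal A}\Pi^p)\le2^{1+p}\,r^{-4p\epsilon n}\,\mathbb E_x\prod_{j=1}^n\omega(w^j),$$
where $\omega(w)=r^{-sp}+2^{p|w|}1_{\Lambda_r(\theta)}(w)$.

Let $P_\omega$ be the operator $P$ with the additional weights $\omega(w)$. The integral of the last expectation over $x$ equals $\int P_\omega^n1\,dx$. By (8), for small $r$,
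$$P_\omega1\le Cr^{-sp}+Cr\sum_{w\in\Lambda_r(\theta)}2^{p|w|}\le r^{1-t}.$$
Hence $Z(r_n)\le Cr_n^{-1}r^{(1-t-4p\epsilon)n}$. Radii between the $r_n$ are covered by the monotonicity of the measure of balls.

Letting $n\to\infty$, then $r\to0$ and $\epsilon\to0$, we find that the upper limit in (3) is at most $t$. Together with (22) and (23), this proves (6). The discarded set of fields does not depend on $p$.

## 5. Transitions in the $D_q$-spectrum

Let $\mathcal D_q(h)$ denote the right hand side of (6). It is defined for all $h\in(0,h_c^{(1)})$ and equals $D_q$ almost everywhere. Put
$$z=f_{+-}(-x_{+-})=h-A(2h-x_{+-})<x_{+-}.$$

By concavity, $A(h\xi)/h$ has a negative $h$-derivative for $\xi>0$. Dividing the defining equations by $h$, we see that $b/h$ has a negative derivative, while $x_{+-}/h$ and $z/h$ have positive derivatives. Thus $b-x_{+-}$ and $b-z$ each have at most one zero, and it is simple. These zeros are $h_c^{(2)}$ and $h_c^{(2a)}$. We assume the temperature low enough for them to exist.

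### 5.1. Transition at $h_c^{(2)}$

The points $x_\sigma$ and the exponents $\chi(m)$ are locally Lipschitz in $h$, uniformly in $\sigma$ and $m$. For $h$ near $h_0$, the set $\Sigma(b)$ therefore lies between the sets $\Sigma(b\pm\epsilon)$ formed at $h_0$. By section 2.2 and the continuity of $d_0$, *the function $\mathcal D_q$ is continuous at every $h\ne h_c^{(2)}$.*

From (13) and the left continuity of $t(\theta)$ we also get
$$\mathcal D_q(h)=\frac{\max\{1+pd_0,\ pd_+\}}{1+p}\quad(h<h_c^{(2)}),\qquad\mathcal D_q(h_c^{(2)}+0)=\frac{\max\{1+pd_0,\ pd_{+-}\}}{1+p}.\tag{25}$$
*A jump thus occurs at $h_c^{(2)}$ if and only if*
$$q<-\frac1{d_{+-}-d_0}.$$
If $d_0=1$ at $h_c^{(2)}$, this threshold is $q=\ln A'(x_{+-})/\ln(2A'(x_{+-}))$.

Equations (11) and (23) give $D_{-\infty}=d_{+-}$ for every $h\in(h_c^{(2)},h_c^{(1)})$, whether upper or lower limits are used in (3). For almost every $h<h_c^{(2)}$, (25) gives $D_{-\infty}=\max\{d_0,d_+\}$.

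The collapse to $D_q=1$ described in [4] takes place exactly when $d_0=1$ and $p(d_+-1)\le1$. It fails at low temperature. To see this, restore $\beta$ and fix $0<h<2J/3$, so that $h<h_c^{(2)}$ for large $\beta$. As $\beta\to\infty$, $A(x)$ tends uniformly to $x$ truncated to $[-J,J]$. A fixed number of plus signs then forces $x_\sigma>J+h/2$, where $A'\le e^{-\beta h}$. Hence $-\int\ln A'\,d\mu\to\infty$, and $d_0>1$.

### 5.2. Transition at $h_c^{(2a)}$

Write $h_*=h_c^{(2a)}$ and assume $t(b)>1+pd_0$ at $h_*$. This holds, for instance, when $p>1/(d_{+-}-d_0)$. We show that near $h_*$
$$\mathcal D_q(h)-\mathcal D_q(h_*)\asymp\operatorname{sgn}(h-h_*)\,|h-h_*|^{\gamma},\qquad\gamma=\big(t(b)-p\,d_{+-}\big)\big|_{h=h_*}\in(0,1).\tag{26}$$

Put $y_j=\sigma_{j+1}x_{S^j\sigma}$ and $g(y)=h-A(y)$. Then $y_j=g(y_{j+1})$ at a change of sign, and $y_j=f_+(y_{j+1})$ at a repetition. Let $\Psi=g\circ f_+$. This map is decreasing, and $\Psi(x_{+-})=z$.

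A change of sign followed by two repetitions gives $y_j\le\Psi(h)<z$, which is forbidden in $\Sigma(b)$ for $h$ near $h_*$. Apart from the orbits of period one and two, the ergodic measures on $\Sigma(b)$ are therefore described by the *gaps* $n\ge1$, the numbers of sign changes between consecutive repetitions.

The values of $y$ one step before consecutive repetitions are related by
$$\Phi_n=\Psi\circ g^{n-1}.$$
In $\Sigma(b)$ they lie in $[b,\Psi(b)]\subset Y=[0,\Psi(0)]$. We have $\Psi(0)=g^2(0)<x_{+-}$, and hence $g^j(y)\ge y$ on $Y$. So the condition $y_j\ge b$ needs to be checked only at these positions. Uniformly on $Y$,
$$\Phi_n-z\asymp(-1)^{n+1}A'(x_{+-})^n .$$

Let $\varepsilon=b-z$, and define $N$ by $A'(x_{+-})^N=|\varepsilon|$. At $\varepsilon=0$ exactly the odd gaps are allowed. For $\varepsilon>0$ the odd gaps beyond $N$ are removed, and for $\varepsilon<0$ the even gaps beyond $N$ are added. These descriptions hold as inclusions in both directions if $N$ is replaced by $N\pm C$.

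By Abramov's formula and the variational principle [22], the value of $t$ for a set $G$ of freely combined gaps is the one at which
$$\mathcal L_{G,t}\varphi=\sum_{n\in G}2^{p(n+1)}|\Phi_n'|^t\,\varphi\circ\Phi_n$$
has leading eigenvalue one. The weights are comparable to $A'(x_{+-})^{n(t-pd_{+-})}$. For the set of all odd gaps the eigenvalue diverges as $t\downarrow pd_{+-}$. Its root $t_o(h)$ therefore exceeds $pd_{+-}$, which gives $\gamma>0$. For a maximizer $m$ in (5), (12) and (9) give $\gamma\le H(m)/\chi(m)<1$.

Let $\varphi\asymp1$ be the eigenfunction for the odd gaps at $t_o$. For the perturbed sets $G$,
$$\mathcal L_{G,t_o}\varphi/\varphi-1\asymp-\operatorname{sgn}(\varepsilon)\,|\varepsilon|^{\,t_o-pd_{+-}} .$$
The logarithm of the eigenvalue is convex in $t$ and uniformly bounded near $t_o$, and its slope is at most $-c$. The root therefore moves by a comparable amount. Finally, $\varepsilon\asymp h_*-h$, and $t_o$ and $d_{+-}$ are Lipschitz in $h$. This proves (26).

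As $p\to\infty$, the maximizers approach equality in (12), so their entropy tends to zero and $\gamma\to0$. The transition becomes steeper, while the distance $\gamma/(1+p)$ between $\mathcal D_q(h_*)$ and the lower bound in (7) vanishes. This is consistent with the observation in [4] of a small drop visible only for moderately negative $q$.

There are further singularities below $h_*$. For large odd $n$, the intermediate value theorem gives fields $h_n<h_*$, tending to $h_*$, at which
$$b=\Phi_{n+2}(0)=\Phi_n(\Psi(0)).$$
For odd $j$ the map $\Phi_j$ is decreasing, and $\Phi_{j+2}<\Phi_j$ on $Y$. At $h_n$, the maps $\Phi_1,\Phi_3,\dots,\Phi_n$ therefore send $[b,\Psi(b)]$ into $(b,\Psi(b)]$. All other $\Phi_j$ send it below $b$ by a uniform margin.

Near $h_n$ the allowed gaps are thus exactly $1,3,\dots,n$. They define a transitive subshift of finite type, whose root $t_n(h)$ is real analytic for all $h>0$ and satisfies $t_n<t_{n+2}$ [21]. For large $n$ we have $(1+p)\mathcal D_q=t_n$ near $h_n$. By the identity theorem, $\mathcal D_q$ cannot be analytic throughout the interval between $h_n$ and $h_{n+2}$.

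*Points of non-analyticity therefore accumulate at $h_c^{(2a)}$ from below.* If a transition means such a point, the conjecture of [4] fails. If it means a jump, there is none besides $h_c^{(2)}$.

## 6. Concluding remarks

For typical fields, the spectrum at negative $q$ is decided by a competition between generic points and surviving orbits. The function $t(b)$ is convex in $p$ and smaller than one at $p=0$. The two terms in (6) therefore cross at most once, and for $h>h_c^{(2)}$ exactly once. The crossing is a first order transition in $q$.

The bounds (11), (22) and (23), and the value of $D_{-\infty}$ above $h_c^{(2)}$, hold for every field. Formula (6) is proved outside a null set which we cannot describe explicitly, so it does not certify $D_q$ at a prescribed field. Fields at which two different words give the same map belong to the discarded set, and the spectrum there remains open.

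## Appendix A. Dependence of orbits on the field

Throughout, $\Omega\subset(0,\infty)$ is a compact interval of fields.

### A.1. Order of contact

On the strip $|\operatorname{Im}z|\le\pi/8$ the function $A$ is bounded and holomorphic, with $|A'|\le\lambda_0=\tanh2J<1$. For $|\operatorname{Im}h|<(1-\lambda_0)\pi/8$ both maps $f_\pm$ contract this strip into itself. Thus the $x_\sigma(h)$ are holomorphic and locally uniformly bounded.

The functions $\Delta_{\sigma\tau}$ with $\sigma_1\ne\tau_1$ form a compact family. None vanishes identically, since $|\Delta_{\sigma\tau}|\ge2h-2J$ for real $h>J$. By Hurwitz's theorem and compactness, the members of any such family factor, on a fixed neighbourhood of $\Omega$, into a monic polynomial of bounded degree and a function of modulus $\asymp1$.

If $\sigma\neq\tau$ have the longest common head $u$, there is an additional product of $|u|$ divided differences of $A$. Each is holomorphic, bounded, and at least $c$ on $\Omega$. Consequently, on a fixed complex neighbourhood of $\Omega$,
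$$\Delta_{\sigma\tau}=VP,\qquad|V'/V|\le C(1+|u|),\qquad|V|\asymp|I_u|\ \text{ on }\Omega,\tag{A1}$$
where $P$ is monic of degree at most $K$ with bounded coefficients.

We use two standard polynomial estimates for $\rho<1$. A monic $P$ of degree at most $K$ has $|\{|P|\le\rho\}|\le C\rho^{1/K}$ on the real line. Any polynomial $Q\neq0$ of degree at most $K$ satisfies the Remez inequality on an interval $Y$:
$$|\{h\in Y:|Q|\le\rho\sup\nolimits_Y|Q|\}|\le C\rho^{1/K}|Y| .$$

### A.2. Separation of predecessors

Call $(v,v')$ a *$k$-pair* if $v\ne v'$ have equal length at most $k$. There are at most $4^{k+1}$ such pairs. Apply (A1) to the two words followed by plus signs. The Borel–Cantelli lemma gives a constant $M_0$ such that, for almost every $h$ and all large $k$,
$$|f_v(x_+)-f_{v'}(x_+)|\ge e^{-M_0k}\qquad\text{for all $k$-pairs.}\tag{A2}$$

To prove (18), fix $k$-pairs $(v,v')$, $(w,w')$ and a word $u$. Put
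$$G(h,z)=f_v(z)-f_{v'}(z),\qquad F(h,z)=f_{wu}(z)-f_{w'u}(z).$$
Call $h$ *bad* if it satisfies (A2) and $|G|,|F|\le e^{-Lk}$ at some $z\in I$. Cover the fields satisfying (A2) by $O(1/\rho)$ intervals $Y$ of radius $\rho=e^{-2M_0k}$, whose centres $h_0$ satisfy (A2).

In the variable $e^{2z}$ the maps $f_v$ are linear fractional with positive coefficients. On a bounded part of the strip we therefore have $|G(h_0,z)|\asymp|Q(e^{2z})|$, where $Q$ has degree at most two and norm at least $ce^{-M_0k}$.

Fix three nested neighbourhoods of $\bigcup_{h\in\Omega}I$ in the strip, with separated boundaries. One of these boundaries stays away from both zeros, so that $|G(h_0,\cdot)|\ge ce^{-M_0k}$ on it. Since $\partial_hG$ is bounded, Rouché's theorem shows that for complex $|h-h_0|\le2\rho$ the function $G(h,\cdot)$ has a constant number $j\le2$ of zeros $z_i(h)$ inside. By the minimum principle,
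$$|G(h,z)|\ge ce^{-M_0k}\prod_i|z-z_i(h)| .$$

The function $R(h)=\prod_iF(h,z_i(h))$ is holomorphic. Let $L\ge2M_0$. If $Y$ contains a bad $h$, then $j\ge1$, and some $z_i(h)$ lies within $Ce^{-Lk/4}$ of the point $z$. Hence $|R(h)|\le Ce^{-Lk/4}$.

On the other hand, $R=\Delta^j+O(\lambda_0^{|u|})$, where $\Delta(h)=F(h,x_+(h))$. By (A1), $\sup_Y|\Delta|\ge e^{-C_1k}$, and the supremum of $|\Delta|$ over the disc of radius $2\rho$ is at most $C\sup_Y|\Delta|$. Choose $M$ so large that the error is negligible for $|u|\ge Mk$.

The functions $R/\sup_Y|R|$, rescaled to a fixed disc, then lie in a compact family which does not contain zero. The factorization of A.1 applies, with some degree bound $K'$. So the bad fields fill at most a fraction
$$Ce^{-(L/4-2C_1)k/K'}$$
of $Y$. For $|u|\le M'k$ there are at most $e^{C(1+M')k}$ choices of the five words. For large $L$, the Borel–Cantelli lemma gives (18).

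### A.3. Rarity of tangencies

We prove (16), using the following theorem of Hochman and Solomyak [9, Theorem 1.1].

*Let a finitely supported probability measure on $SL_2(\mathbb R)$ generate an unbounded group with no finite invariant set of lines. Suppose that the products along different words of length $n$ are at distance at least $c^n$. Then the stationary measure has pointwise dimension $\min\{1,H_0/2\chi_0\}$ almost everywhere, where $H_0$ is the Shannon entropy and $\chi_0$ the Lyapunov exponent of the matrices.*

Apply this to the blocks of $m$, acting on $e^{2x}$. The maps $f_\pm$ are hyperbolic and have no common fixed point on the projective line, which gives the condition on the group. The separation follows from (A2), and $H_0/2\chi_0=H/\chi>1$. On an interval $\Omega'$ slightly larger than $\Omega$ we thus have, for almost every $(h,\sigma)$,
$$N_0(h,r):=m\{\tau:|\Delta_{\sigma\tau}(h)|\le r\}=r^{1+o(1)} .\tag{A3}$$

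Fix a typical $\sigma$. Choose $H_1$ with $\max_\Omega\chi<H_1<H$, and put $n=\lfloor\ln(1/r)/H_1\rfloor$. The functions $n^{-1}\ln|I_{\sigma|n}|$ are equicontinuous in $h$. So for some $\kappa_1>0$ and small $r$,
$$m[\sigma|n]\le r^{1+\kappa_1},\qquad|I_{\sigma|n}|\ge r^{1-\kappa_1}\ \text{ on }\Omega .$$

Let $\tau\notin[\sigma|n]$ and $\mathcal T_\tau=\{h\in\Omega:|\Delta_{\sigma\tau}|+|\Delta'_{\sigma\tau}|\le r\}$. Cut $\Omega$ into $n$ equal pieces. Near each piece, the factor $V$ in (A1) has modulus comparable to a constant $V_0\ge cr^{1-\kappa_1}$. On the part of $\mathcal T_\tau$ in that piece,
$$|P|\le\rho,\qquad|P'|\le Cn\rho,\qquad\text{where }\rho=Cr/V_0\le Cr^{\kappa_1}.$$

Let $Y$ be a component of $\{|P|\le2\rho\}$ which meets this part. Then $|Y|\le C\rho^{1/K}$, $|\Delta_{\sigma\tau}|\le Cr$ on $Y$, and $\sup_Y|P'|\ge\rho/|Y|$. By the Remez inequality for $P'$, the part in question fills at most a fraction $C(n|Y|)^{1/K}\le r^{\kappa_2}$ of $Y$, with a fixed $\kappa_2>0$. Over all pieces, each field lies in at most two of the intervals $Y$.

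Let $B=\{h\in\Omega':N_0(h,Cr)>r^{1-\kappa_2/2}\}$. Let $B^*$ be the union of all intervals of which $B$ fills more than half. By (A3) and the covering lemma, $|B^*|\le4|B|\to0$. An interval $Y$ not contained in $B^*$ has $|Y|\le2|Y\setminus B|$. Fubini's theorem therefore gives
$$\int_{\Omega\setminus B^*}m\{\tau\notin[\sigma|n]:h\in\mathcal T_\tau\}\,dh\le4r^{\kappa_2}\int_{\Omega'\setminus B}N_0(h,Cr)\,dh\le Cr^{1+\kappa_2/2}.$$

For $\kappa<\min\{\kappa_1,\kappa_2/2\}$, Markov's inequality shows that (16) fails only on a set of fields whose measure tends to zero. Integrating over $\sigma$ and passing to a subsequence of $r$ gives the statement used in section 3.1.

## References

[1] Bruinsma R and Aeppli G 1983 *Phys. Rev. Lett.* **50** 1494

[2] Györgyi G and Ruján P 1984 *J. Phys. C* **17** 4207

[3] Rand D A 1989 *Ergod. Theory Dynam. Syst.* **9** 527

[4] Nowotny T, Patzlaff H and Behn U, Orbits and phase transitions in the multifractal spectrum, arXiv:cond-mat/9905164

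[5] Hochman M 2014 *Ann. Math.* **180** 773

[6] Shmerkin P 2019 *Ann. Math.* **189** 319

[7] Barral J and Feng D-J, On multifractal formalism for self-similar measures with overlaps, arXiv:2002.02319

[8] Kittle S and Kogler C, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511; OpenAI 2026, The entropy-rate dimension formula for self-similar measures on the line, preprint

[9] Hochman M and Solomyak B 2017 *Invent. Math.* **210** 815 (arXiv:1610.02641)

[10] Usuki S, The $L^q$ dimension of stationary measures for Möbius iterated function systems, preprint (2025)

[11] Hare K E, Hare K G and Shen W, The $L^q$-spectrum for a class of self-similar measures with overlap, arXiv:1909.08941

[12] Rutar A, A multifractal decomposition for self-similar measures with exact overlaps, arXiv:2104.06997

[13] Jordan T, Shmerkin P and Solomyak B, Multifractal structure of Bernoulli convolutions, arXiv:1011.1938

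[14] Peres Y and Solomyak B 1996 *Math. Res. Lett.* **3** 231

[15] Saglietti S, Shmerkin P and Solomyak B 2018 *Adv. Math.* **335** 60

[16] Dajani K and de Vries M, Invariant densities for random $\beta$-expansions, arXiv:math/0612602

[17] Benoist Y and Quint J-F 2011 *Ann. Math.* **174** 1111

[18] Solomyak B and Takahashi Y 2021, Diophantine property of matrices and attractors of projective iterated function systems in $\mathbb{RP}^1$, *Int. Math. Res. Not.*

[19] Urbański M 1986 *Ergod. Theory Dynam. Syst.* **6** 295; Raith P 1994 *Acta Math. Univ. Comenianae* **63** 39

[20] Carminati C and Tiozzo G, The local Hölder exponent for the dimension of invariant subsets of the circle, arXiv:1410.5761

[21] Ruelle D 1978 *Thermodynamic Formalism* (Addison-Wesley)

[22] Mauldin R D and Urbański M 2003 *Graph Directed Markov Systems* (Cambridge University Press)
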